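# An Observable Dzyaloshinskii–Moriya Interaction and a Spiral Luttinger Liquid from Molecular Handedness

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive an observable Dzyaloshinskii–Moriya interaction (DMI) from the handedness of rotating molecules. Akbar, Friedrich and Kais recently obtained a DMI between opposite enantiomers of 1,2-propanediol in a static electric field. We show that their term is a phase convention: in that model, neither the spectrum nor any dipole correlation depends on the sequence of enantiomers. We then replace the static field by a uniform, linearly polarized, three-tone microwave field, which locks the sense of rotation of each molecule to its handedness. An alternating zigzag chain now realizes an $XXZ$ model with a uniform DMI and closed-form couplings. The ratio $D/J_{xy}$ takes any prescribed value, and the exchange encloses a flux that no local spin rotation removes and that reverses when the enantiomers are swapped. The nearest-neighbor chain is a Luttinger liquid whose spiral is visible in the laboratory-frame dipoles. With the full dipolar tail, we prove the absence of a unique gapped ground state and, at the pure-DMI point, a nonzero vector chirality at every partial filling. The exchange reaches $0.84$ kHz at a spacing of $500$ nm, so nanometer confinement is unnecessary.

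## I. Introduction

The two enantiomers of a chiral molecule share their rotational constants and the magnitudes of their dipole components $d_a,d_b,d_c$. They differ in the sign of $d_ad_bd_c$. This sign becomes measurable when three transitions form a closed loop, as in cyclic population transfer [1] and microwave three-wave mixing [2].

Pinned polar molecules are also established simulators of spin-exchange models [3,4]. Akbar, Friedrich and Kais [5] proposed to combine the two subjects. They projected Stark-dressed 1,2-propanediol onto two levels and found a complex exchange between left-handed (L) and right-handed (R) molecules. They read its imaginary part as a DMI, which would support a chiral Luttinger liquid at spacings near $1.5$ nm. Akbar, Raza and Kais [6] extended the model to dimerized chains and argued that the DMI enhances the hopping.

Two levels contain no closed loop, and we prove that handedness drops out of that model exactly. Our main result is a model in which it does not. We close a loop within the first excited rotational manifold, so that the lowest dressed state has angular momentum projection $m=+1$ for L and $m=-1$ for R. Heterochiral exchange must then transfer two units of angular momentum to the lattice, and it acquires a phase that depends on the bond direction. A mirror symmetry keeps this exchange resonant without tuning.

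Several ingredients are known. Leibscher, Giesen and Koch [7] showed that a loop driven with parallel polarizations loses its enantioselectivity on averaging over $\pm m$; see also Ref. [8]. We use the $m$-resolved effect that cancels in this average. The phase of $\Delta m=2$ dipolar exchange is the spin–orbit coupling of Refs. [9,10]. Complex exchange has also been engineered with spatially varying dressing [11] and with Rydberg mediators [12]. The removal of a nearest-neighbor DMI by spin rotations is classical [13], and its consequences for chiral molecular bridges are discussed in Ref. [14]. What is new here is that the handedness itself selects the exchange channel in a uniform field, together with the resulting spin model and its properties.

Section II derives the spin model, Sec. III analyzes its couplings, and Sec. IV treats its ground states. Section V gives experimental parameters and Sec. VI concludes. The appendices contain the detailed derivations.

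## II. Model

### A. Single-Molecule Hamiltonian

We set $\hbar=4\pi\epsilon_0=1$ and, as in Ref. [5], treat the molecules as pinned rigid rotors without nuclear spin. Let $O\in SO(3)$ carry the principal axes $(a,b,c)$ to the laboratory frame $(X,Y,Z)$, and let $\mathbf d=(d_a,d_b,d_c)$ be the dipole of L. The R enantiomer has $d_c\to-d_c$. Rotating its body frame by $\pi$ about $c$ turns this into $\mathbf d\to-\mathbf d$. With $\chi=+1$ for L and $\chi=-1$ for R, a field along $Z$ gives

$$
\hat H^\chi(t)=A\hat J_a^2+B\hat J_b^2+C\hat J_c^2-\varepsilon(t)\,\hat\mu_Z,\qquad \hat{\boldsymbol\mu}=\chi\,O\mathbf d. \tag{1}
$$

For every waveform $\varepsilon(t)$, the L molecule with projection $m$ is unitarily equivalent to the R molecule with projection $-m$ (Appendix A). We call this the mirror symmetry.

The ground state $|0\rangle$ has $J=0$. The nine $J=1$ states $|\alpha,m\rangle$, with $\alpha=a,b,c$, have energies $E_a=B+C$, $E_b=A+C$ and $E_c=A+B$. Define $\mathbf e_m=(\mathbf e_X+im\,\mathbf e_Y)/\sqrt2$ for $m=\pm1$. Appendix B gives

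$$
\langle\alpha,\pm1|\hat{\boldsymbol\mu}|0\rangle=\frac{\chi d_\alpha}{\sqrt3}\,\mathbf e_{\pm1}^*,\qquad
\langle\alpha,m|\hat\mu_Z|\beta,m\rangle=\frac{i\,m\chi}{2}\sum_\gamma\epsilon_{\alpha\beta\gamma}d_\gamma. \tag{2}
$$

The second element depends on the handedness only through $m\chi$.

For cyclic $(\alpha,\beta,\gamma)$ put $\omega_\gamma=E_\alpha-E_\beta$, so that $\omega_a=C-B$, $\omega_b=A-C$ and $\omega_c=B-A$. We assume $d_ad_bd_c\neq0$ and apply

$$
\varepsilon(t)=-4\Omega\sum_\gamma\frac{\sin\omega_\gamma t}{d_\gamma},\qquad\Omega>0. \tag{3}
$$

We pass to the interaction picture of the free rotor and keep the resonant terms, denoting time averages by a bar. Since $\overline{\varepsilon(t)e^{i\omega_\gamma t}}=-2i\Omega/d_\gamma$, Eq. (2) yields

$$
\bar H_{\rm ac}=-\chi\Omega\sum_{m=\pm1}m\sum_{\alpha\ne\beta}|\alpha,m\rangle\langle\beta,m|. \tag{4}
$$

The dressed $J=1$ energies are:

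- $-2\Omega,\ \Omega,\ \Omega$ for $m=\chi$;
- $2\Omega,\ -\Omega,\ -\Omega$ for $m=-\chi$;
- $0,\ 0,\ 0$ for $m=0$.

The lowest level is nondegenerate, lies $\Omega$ below the next, and has $m=\chi$. We take as pseudo-spin states

$$
|\!\downarrow\rangle=|0\rangle,\qquad|\!\uparrow\rangle=\frac{\chi}{\sqrt3}\sum_\alpha|\alpha,m=\chi\rangle, \tag{5}
$$

and write $\hat\sigma^+=|\!\uparrow\rangle\langle\downarrow\!|$ and $\hat n=|\!\uparrow\rangle\langle\uparrow\!|$.

The locking $m=\chi$ requires chirality. An achiral molecule is its own mirror image, so its $\pm m$ levels stay degenerate in every field along $Z$.

### B. Dipole–Dipole Interaction

Two molecules separated by $\mathbf r=\mathbf r_k-\mathbf r_j=(X,Y,Z)$ interact through

$$
\hat V_{jk}=\hat{\boldsymbol\mu}_j\cdot\mathsf T\,\hat{\boldsymbol\mu}_k,\qquad\mathsf T=\frac{r^2\mathbb 1-3\,\mathbf r\mathbf r^{\mathsf T}}{r^5}. \tag{6}
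$$

Projecting $\hat V_{jk}$ onto the pseudo-spins amounts to projecting each dipole.

*Static field.* Consider first the choice of Ref. [5], an $m=0$ level and an $m=1$ level in a constant field. Conservation of $m$ fixes the projected dipole to be

$$
\hat{\boldsymbol\mu}=\left[d_\downarrow(1-\hat n)+d_\uparrow\hat n\right]\mathbf e_Z+\xi\,\mathbf e_{+1}^*\hat\sigma^++\xi^*\mathbf e_{+1}\hat\sigma^-. \tag{7}
$$

Appendix A proves that the two enantiomers have the same energies and the same $d_\downarrow$, $d_\uparrow$ and $|\xi|$. The phase of $\xi$ is that of the state $|\!\uparrow\rangle$, which is arbitrary. Choosing $\xi\ge0$ for both makes Eq. (7) the same operator for L and R.

Hence, for arbitrary positions and interaction range, *the projected Hamiltonian and all dipole correlation functions are independent of the sequence of enantiomers.*

The complex exchange of Ref. [5] is the product $\xi_L\xi_R^*$ in another convention. Its phase cancels against the phases in Eq. (7) whenever a dipole correlation is computed. Likewise, $\sqrt{J_{xy}^2+D^2}$ on an L–R bond equals $|J_{xy}|$ on an L–L bond, so handedness does not produce the enhancement proposed in Ref. [6].

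*Three-tone field.* For the states (5), Eq. (2) gives instead

$$
\hat{\boldsymbol\mu}(t)=f(t)\,\mathbf e_\chi^*\hat\sigma^++f^*(t)\,\mathbf e_\chi\hat\sigma^-+g(t)\,\mathbf e_Z\hat n, \tag{8}
$$

$$
f(t)=\frac13\sum_\alpha d_\alpha e^{iE_\alpha t},\qquad g(t)=-\frac13\sum_\gamma d_\gamma\sin\omega_\gamma t.
$$

The two transition dipoles now have opposite circular polarizations, which no choice of phases can reconcile.

With $d=|\mathbf d|$, the time averages are $\overline{|f|^2}=d^2/9$, $\overline{g^2}=d^2/18$ and $\overline{f^2}=\overline{fg}=0$. The required contractions are

$$
\mathbf e_\chi^*\cdot\mathsf T\mathbf e_\chi=-\frac{r^2-3Z^2}{2r^5},\qquad
\mathbf e_\chi^*\cdot\mathsf T\mathbf e_{-\chi}=-\frac{3(X-i\chi Y)^2}{2r^5}.
$$

Setting $W=d^2/18$, we obtain for any array

$$
\hat H_{\rm spin}=\sum_{j<k}\left[t_{jk}\hat\sigma_j^+\hat\sigma_k^-+t_{jk}^*\hat\sigma_j^-\hat\sigma_k^++U_{jk}\hat n_j\hat n_k\right], \tag{9}
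$$

$$
U_{jk}=W\frac{r^2-3Z^2}{r^5},\qquad
t_{jk}=\begin{cases}-U_{jk},&\chi_j=\chi_k,\\[4pt]-3W\dfrac{(X-i\chi_jY)^2}{r^5},&\chi_j=-\chi_k.\end{cases} \tag{10}
$$

We have dropped $-2\Omega\hat M$, because the excitation number $\hat M=\sum_j\hat n_j$ is conserved.

Equations (9) and (10) are the leading order in the hierarchy

$$
d^2/r^3\ll\Omega\ll\delta, \tag{11}
$$

where $\delta$ is the smallest frequency discarded in the time average. Appendix B shows that $\delta/2\pi=199$ MHz for 1,2-propanediol and bounds the population outside the pseudo-spin space.

### C. Realization of the $XXZ$ Chain with a Uniform DMI

Place the molecules on the zigzag

$$
\mathbf r_j=\left(jx,\ -(-1)^j\,\frac y2,\ \frac{jx}{\sqrt2}\right),\qquad 0<y\le x, \tag{12}
$$

with L on even sites and R on odd sites. Each leg makes the magic angle with the field, $r^2=3Z^2$, so all couplings between molecules of equal handedness vanish.

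For odd $p$, the vector from site $j$ to site $j+p$ is $(px,\chi_jy,px/\sqrt2)$. The product $\chi_jY=y$ is the same for L–R and R–L bonds. The couplings therefore depend only on $p$:

$$
t_p=-3W\frac{(px-iy)^2}{r_p^5},\qquad U_p=\frac{Wy^2}{r_p^5},\qquad r_p^2=\tfrac32p^2x^2+y^2\qquad(p\text{ odd}). \tag{13}
$$

This one-site translation invariance reflects an exact symmetry of the driven rotors. The reflection $Y\to-Y$, followed by a shift of one site, maps the array and the field onto themselves.

## III. Results and Discussion

### A. Effective Coupling Constants

In the notation of Ref. [5], a nearest-neighbor bond reads

$$
J_{xy}(\hat\sigma_j^x\hat\sigma_{j+1}^x+\hat\sigma_j^y\hat\sigma_{j+1}^y)-D(\hat\sigma_j^x\hat\sigma_{j+1}^y-\hat\sigma_j^y\hat\sigma_{j+1}^x)+J_z\hat\sigma_j^z\hat\sigma_{j+1}^z,
$$

up to terms linear in $\hat\sigma^z$. Here $t_1=2(J_{xy}-iD)$ and $U_1=4J_z$, so that

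$$
J_{xy}=-\frac{d^2(x^2-y^2)}{12\,r_1^5},\qquad D=-\frac{d^2xy}{6\,r_1^5},\qquad J_z=\frac{d^2y^2}{72\,r_1^5}. \tag{14}
$$

Writing $t_1=-|t_1|e^{-i\theta}$, the twist angle and the anisotropy are

$$
\theta=2\arctan\frac yx,\qquad\Delta=\frac{J_z}{\sqrt{J_{xy}^2+D^2}}=\frac16\sin^2\frac\theta2. \tag{15}
$$

The ratio $D/J_{xy}=\tan\theta$ takes every positive value, and at $y=x$ the transverse coupling is a pure DMI. Swapping L and R conjugates every $t_p$ and reverses $D$. The molecular constants enter only through $d^2$, so the DMI is not suppressed by the small value of $d_c$.

Equation (10) also gives a real enhancement of the hopping. In a plane normal to the field, heterochiral exchange is three times as strong as homochiral exchange. An equally spaced straight chain in that plane with the sequence LLRRLLRR… thus has bonds alternating in the ratio $1:3$, through stereochemistry alone.

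### B. Observability of the DMI

Three properties distinguish Eq. (14) from a phase convention.

(i) *The spin axes are fixed by a laboratory observable.* By Eq. (8), $\hat\mu_X=(f\hat\sigma^++f^*\hat\sigma^-)/\sqrt2$ for both enantiomers. Thus $\hat\sigma^x$ and $\hat\sigma^y$ are the two quadratures of the oscillating $X$ dipole, defined identically on every site. A spin spiral is a phase lag between neighboring dipoles. In particular,

$$
\overline{\langle\hat\mu_{j,X}\,\hat\mu_{j+p,X}\rangle}=\frac{d^2}{9}\,\mathrm{Re}\,\langle\hat\sigma_j^+\hat\sigma_{j+p}^-\rangle. \tag{16}
$$

(ii) *The exchange encloses a flux.* The product $t_1^3t_3^*$ around the loop $j\to j+1\to j+2\to j+3\to j$ is invariant under all site-dependent rotations about $z$. Its phase is

$$
\Phi=2\arctan\frac{y}{3x}-6\arctan\frac yx\pmod{2\pi}. \tag{17}
$$

At $y=x$ the product is a positive multiple of $-6+8i$, so $\Phi\approx127^\circ$. No such rotation makes the Hamiltonian real, and swapping the enantiomers reverses $\Phi$.

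Both enantiomers and a noncollinear array are needed for a flux. In a homochiral array, Eq. (10) is real. In a straight chain of azimuth $\varphi$, the substitution $\hat\sigma_j^+\to e^{i\chi_j\varphi}\hat\sigma_j^+$ makes it real.

(iii) *Transport is nonreciprocal.* A single excitation $\sum_je^{iqj}\hat\sigma_j^+|\!\downarrow\cdots\downarrow\rangle$ has the energy $E(q)=2\sum_p\mathrm{Re}(t_pe^{iqp})$. A packet with uniform dipole phase therefore moves with velocity

$$
E'(0)=-\frac23\,d^2xy\sum_{p\ {\rm odd}}\frac{p^2}{r_p^5}\ne0, \tag{18}
$$

in sites per unit time. Its direction reveals which enantiomer occupies which leg.

## IV. Phase Diagram

Since $\hat M$ is conserved, the control parameters for $N$ molecules are $\theta$ and the filling $\nu=M/N$. The level splitting acts only as a chemical potential and need not be cancelled by dipolar shifts.

*Nearest-neighbor chain.* Keeping only $p=1$, as in Ref. [5], we substitute $\hat\sigma_j^+=e^{-i\theta j}\tilde\sigma_j^+$ on an open chain. The result is the ordinary $XXZ$ chain with $0<\Delta\le1/12$.

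For $0\le\Delta<1$, that chain is known to be a Luttinger liquid at every $0<\nu<1$. At $\nu=1/2$, its transverse correlations decay with exponent $\eta=1-\pi^{-1}\arccos\Delta$ [15]. Undoing the rotation gives, at half filling,

$$
\langle\hat\sigma_j^+\hat\sigma_{j+p}^-\rangle\sim\frac{e^{i\theta p}}{p^{\,\eta}},\qquad\eta=1-\frac1\pi\arccos\!\left(\frac16\sin^2\frac\theta2\right). \tag{19}
$$

The pure-DMI chain has a four-site spiral with $\eta\approx0.527$.

This is a chiral Luttinger liquid in the sense of Ref. [5], meaning a critical spiral. Here the rotation that removes the DMI does not remove the spiral from the dipoles: by Eq. (16), their correlations oscillate as $p^{-\eta}\cos\theta p$.

*Full dipolar chain.* The remaining couplings are small. For all $0<y\le x$,

$$
s\equiv\sum_{p\ge3}\frac{|t_p|}{|t_1|}<0.112. \tag{20}
$$

Close the chain into a ring with $N$ even, keep all couplings with $p<N/2$, and fix $0<M<N$. Define $G_p=N^{-1}\sum_j\langle\hat\sigma_j^+\hat\sigma_{j+p}^-\rangle$. Appendix C proves Eq. (20) and the following two statements about the spin model.

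(a) For each integer $\ell$ with $\ell\nu\notin\mathbb Z$, there is a state with the same $M$, orthogonal to a ground state and shifted from it in momentum by $\pm2\pi\ell\nu$, whose excitation energy is at most

$$
43\,\ell^2\,|t_1|\,\frac{\ln N}{N}. \tag{21}
$$

A unique gapped ground state is therefore excluded at every partial filling.

(b) Every ground state obeys

$$
\mathrm{Re}\left(e^{-i\theta}G_1\right)\ge\tfrac14\min(\nu,1-\nu)-O(1/N). \tag{22}
$$

At $y=x$, the site-averaged vector chirality $\kappa=\langle\hat\sigma_j^x\hat\sigma_{j+1}^y-\hat\sigma_j^y\hat\sigma_{j+1}^x\rangle=-4\,\mathrm{Im}\,G_1$ thus satisfies

$$
\kappa\le-\min(\nu,1-\nu)+O(1/N). \tag{23}
$$

It has the opposite sign when the enantiomers are swapped. In the straight static-field chain, with the spin axes fixed by the dipoles in the same way, the Hamiltonian is real and a nondegenerate ground state has $\kappa=0$.

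These statements do not by themselves establish power-law correlations in the full chain. For that we have only the standard renormalization-group argument, which is perturbative in the tail. At half filling the Luttinger parameter is $K=1/2\eta>0.94$, so umklapp scattering, of dimension $4K$, is irrelevant. The symmetry of Sec. II C forbids dimerization and a staggered field. Exchange decaying as $p^{-\lambda}$ is relevant only for $\lambda<3-1/2K$ [16], whereas here $\lambda=3$. The tail is therefore expected only to shift the pitch and the exponent in Eq. (19).

## V. Proposed Experimental Implementation

We use the constants of 1,2-propanediol quoted in Ref. [5]: $(A,B,C)/2\pi=(8572.05,\,3640.11,\,2790.97)$ MHz and $\mathbf d=(1.201,\,1.916,\,0.365)$ D. The three tones lie at $849.14$, $5781.08$ and $4931.94$ MHz. For $\Omega/2\pi=1$ MHz, their amplitudes are about $6.6$, $4.1$ and $22$ V/cm.

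In frequency units, $d^2=792$ Hz $\mu$m$^3$. At $y=x$ and $r_1=500$ nm,

$$
\frac{|t_1|}{2\pi}=\frac{1}{2\pi}\,\frac{2d^2}{15\,r_1^3}\approx0.84\ \text{kHz}.
$$

This exceeds the exchange already observed with KRb in an optical lattice [4]. The hierarchy (11) reads $6.3\text{ kHz}\ll1\text{ MHz}\ll199\text{ MHz}$. By comparison, at $r=1.5$ nm one has $d^2/r^3\approx235$ GHz, far above the rotational constants, so a two-level projection is uncontrolled there.

The largest off-resonant effect comes from the strongest tone acting on the $d_b$ transition. It couples with strength $\Omega d_b/d_c\approx5.2$ MHz at a detuning of $849$ MHz and shifts levels by about $0.03\,\Omega$. By the mirror symmetry, such shifts are equal for the two pseudo-spins to all orders in the drive, so they do not detune the exchange.

Preparation needs no single-site addressing. A weak circularly polarized pulse at $E_b-2\Omega$ that raises $m$ excites only the L molecules, because the $m=+1$ levels of R are at least $\Omega$ away. This gives the Néel state with $\nu=1/2$. The same tone, detuned, supplies a staggered field that can be ramped down, following the protocol of Ref. [17]. Pulses polarized along $X$, followed by state-resolved detection, then measure $G_p$.

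Two practical requirements remain open. Chiral molecules must be cooled and loaded into an ordered array. Hyperfine structure, internal rotation and trap-induced shifts, which we have omitted, must also be controlled on the scale of $|t_1|$.

## VI. Conclusion

Handedness has no effect on the two-level static-field model of Refs. [5,6]. It controls the exchange at leading dipolar order once a three-tone field locks it to the sense of rotation. The resulting Hamiltonian, Eqs. (9) and (10), applies to any asymmetric top with three nonzero dipole components and no accidental resonances.

On a zigzag it gives a uniform DMI of any relative strength, an irremovable flux, and a spiral that appears in laboratory dipole correlations. The Luttinger-liquid exponent is obtained in closed form for nearest neighbors. For the full dipolar chain we have proved the bounds (21)–(23), while its power-law correlations rest on the perturbative argument of Sec. IV.

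## Appendix A: Mirror Symmetry and the Static Field

Wave functions are functions $\psi(O)$ on $SO(3)$. Let $S=\mathrm{diag}(1,-1,1)$. Then $-S$ is a rotation by $\pi$ about $Y$, and $(\Lambda\psi)(O)=\psi(-SO)$ defines a unitary operator with $\Lambda^2=1$. It commutes with the free-rotor Hamiltonian and reverses $m$. Displaying the handedness as a superscript,

$$
\Lambda\hat{\boldsymbol\mu}^{-\chi}\Lambda=(-\chi)(-S)O\mathbf d=S\hat{\boldsymbol\mu}^{\chi}. \tag{A1}
$$

Since $S$ fixes $\mathbf e_Z$, we have $\Lambda\hat H^{-\chi}(t)\Lambda=\hat H^\chi(t)$ for every $\varepsilon(t)$. This is the mirror symmetry. Applying $\Lambda$ on all sites reverses every $\chi_j$ and replaces $\mathsf T(\mathbf r)$ by $S\,\mathsf T(\mathbf r)S=\mathsf T(S\mathbf r)$, which proves the symmetry stated in Sec. II C.

For a constant field, complex conjugation $\mathcal K$ commutes with $\hat H^\chi$ and $\hat{\boldsymbol\mu}$ and also reverses $m$. Hence $\Lambda\mathcal K$ maps each eigenstate of L to an eigenstate of R with the same energy and the same $m$. By Eq. (A1),

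$$
\langle\Lambda\mathcal K\psi|\hat{\boldsymbol\mu}^R|\Lambda\mathcal K\psi'\rangle=S\,\langle\psi|\hat{\boldsymbol\mu}^L|\psi'\rangle^*. \tag{A2}
$$

The diagonal elements are real and lie along $Z$, so $d_\downarrow$ and $d_\uparrow$ are unchanged. The transition element $\xi_L\mathbf e_{+1}^*$ becomes $\xi_L^*S\mathbf e_{+1}=\xi_L^*\mathbf e_{+1}^*$. Thus $\xi_R=\xi_L^*$ in this basis, and $|\xi_R|=|\xi_L|$ in any basis. No truncation of the Stark mixing has been made.

## Appendix B: Matrix Elements and Validity of the Projection

For laboratory axes $u,v,w$, the normalized Haar measure gives

$$
\int O_{u\alpha}O_{v\beta}=\tfrac13\delta_{uv}\delta_{\alpha\beta},\qquad\int O_{u\alpha}O_{v\beta}O_{w\gamma}=\tfrac16\epsilon_{uvw}\epsilon_{\alpha\beta\gamma}. \tag{B1}
$$

Invariance fixes the tensor forms. Orthogonality of $O$ and $\det O=1$ fix the constants.

The state $|0\rangle$ is the constant function, and the $J=1$ states are $|\alpha,u\rangle=\sqrt3\,O_{u\alpha}$. On $|\alpha,u\rangle$, $\hat J_\alpha^2$ equals $0$ and the other two squared components equal $1$, which gives the energies $E_\alpha$. Equation (B1) yields

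$$
\langle\alpha,u|\hat\mu_w|0\rangle=\frac{\chi d_\alpha}{\sqrt3}\delta_{uw},\qquad
\langle\alpha,u|\hat\mu_w|\beta,v\rangle=\frac\chi2\,\epsilon_{uvw}\sum_\gamma\epsilon_{\alpha\beta\gamma}d_\gamma. \tag{B2}
$$

Inserting $|\alpha,\pm1\rangle=(|\alpha,X\rangle\pm i|\alpha,Y\rangle)/\sqrt2$ and $|\alpha,0\rangle=|\alpha,Z\rangle$ gives Eq. (2).

*Time average.* For 1,2-propanediol, the relevant frequencies in MHz are:

| Transition | Frequencies |
|---|---|
| $J=1\leftrightarrow1$ | 849, 4932, 5781 |
| $J=0\leftrightarrow1$ | 6431, 11363, 12212 |
| $J=1\to2$ | 6981, 7830, 11164, 12013, 12762, 13711 and higher |

The last row uses the $J=2$ energies $A+B+4C$, $A+4B+C$, $4A+B+C$ and

$$
2(A+B+C)\pm2\sqrt{A^2+B^2+C^2-AB-BC-CA}.
$$

Each tone is at least $650$ MHz from every transition other than its own. Each frequency in the first two rows is at least $199$ MHz from every other entry.

Starting from $J\le1$, the only resonant dipolar processes therefore pair a transition with its own reverse. The averaged Hamiltonian $\sum_j\bar H_{{\rm ac},j}+\sum_{j<k}\bar V_{jk}$ preserves the space $J\le1$ and conserves the number $M$ of molecules with $J=1$.

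*Projection.* Let $Q_j$ project onto the eight $J=1$ states of molecule $j$ that are orthogonal to $|\!\uparrow\rangle$. By Eq. (4),

$$
\sum_j\bar H_{{\rm ac},j}\ge-2\Omega M+\Omega\sum_jQ_j,
$$

with equality on the pseudo-spin space. That space is thus the lowest eigenspace at every $M$, with gap $\Omega$. First-order degenerate perturbation theory gives Eq. (9), and the corrections are of order $d^4/(r^6\Omega)$.

Comparing a ground state with any pseudo-spin trial state gives $\Omega\sum_j\langle Q_j\rangle\le2\sum_{j<k}\|\bar V_{jk}\|$. Since $\|\bar V_{jk}\|\le2d^2/r_{jk}^3$,

$$
\frac1N\sum_j\langle Q_j\rangle\le\frac{2d^2}{\Omega}\max_j\sum_{k\ne j}\frac1{r_{jk}^3}. \tag{B3}
$$

At $y=x$ the last sum is below $2.9/r_1^3$. For the parameters of Sec. V, the leaked population is therefore below $4\%$, uniformly in $N$.

## Appendix C: Bounds for the Full Dipolar Chain

*Tail.* By Eq. (13), $|t_p|=3Wr_p^{-3}\,(p^2x^2+y^2)/r_p^2$, and the last ratio decreases with $p$. For $y\le x$,

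$$
\frac{|t_p|}{|t_1|}\le\frac{r_1^3}{r_p^3}\le\frac{(5/3)^{3/2}}{p^3},\qquad0\le\frac{U_p}{|t_p|}=\frac{y^2}{3(p^2x^2+y^2)}\le\frac16. \tag{C1}
$$

Summing over odd $p\ge3$ gives $s\le(5/3)^{3/2}\left[\tfrac78\zeta(3)-1\right]<0.112$. Also $\sum_pU_p\le(1+s)|t_1|/6$.

*Statement (a).* We use the twist of Lieb, Schultz and Mattis, in its form for arbitrary filling [18]. Let $\psi$ be a ground state of definite momentum, and let $F=\exp\left(2\pi i\sum_jj\,\hat n_j/N\right)$. The states $F^{\pm\ell}\psi$ differ from $\psi$ in momentum by $2\pi\ell\nu$, in opposite directions. They are therefore orthogonal to $\psi$ when $\ell\nu\notin\mathbb Z$.

The twist multiplies $G_p$ by $e^{\pm2\pi i\ell p/N}$ and leaves the density terms unchanged. Using $|G_p|\le\frac12$, the mean excitation energy of the two states is

$$
2N\sum_p\mathrm{Re}(t_pG_p)\left[\cos\frac{2\pi\ell p}{N}-1\right]\le\frac{2\pi^2\ell^2}{N}\sum_{p<N/2}p^2|t_p|.
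$$

By Eq. (C1), the last sum is at most $(5/3)^{3/2}|t_1|\ln N$, and $2\pi^2(5/3)^{3/2}<43$. At least one of the two states therefore obeys Eq. (21).

*Statement (b).* Flipping all spins and conjugating in the $\hat n$ basis sends $\nu\to1-\nu$. It preserves $G_p$ and changes $\hat H_{\rm spin}$ only by a function of $M$. We may thus assume $\nu\le\frac12$.

The Cauchy–Schwarz inequality gives $|G_p|\le\nu$, and the density terms are nonnegative. The ground-state energy per site $e_0$ therefore obeys

$$
e_0\ge-2|t_1|\,\mathrm{Re}\left(e^{-i\theta}G_1\right)-2s|t_1|\nu. \tag{C2}
$$

For an upper bound, use the trial state $\left(\sum_je^{iqj}\hat\sigma_j^+\right)^M|\!\downarrow\cdots\downarrow\rangle$, where $q$ is the multiple of $2\pi/N$ closest to $\theta$. It has

$$
G_p=e^{iqp}\frac{M(N-M)}{N(N-1)},\qquad\langle\hat n_j\hat n_{j+p}\rangle=\frac{M(M-1)}{N(N-1)}\le\nu^2.
$$

Hence

$$
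e_0\le-2|t_1|(1-s)\,\nu(1-\nu)+\frac{1+s}{6}\,|t_1|\nu^2+O(|t_1|/N). \tag{C3}
$$

Combining Eqs. (C2) and (C3),

$$
\mathrm{Re}\left(e^{-i\theta}G_1\right)\ge\nu\left[(1-s)(1-\nu)-s-\frac{(1+s)\nu}{12}\right]-O(1/N).
$$

For $\nu\le\frac12$ and $s<0.112$, the bracket exceeds $0.444-0.112-0.047=0.285>\frac14$. This proves Eq. (22), and setting $\theta=\pi/2$ gives Eq. (23).
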